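\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\KK{{\mathbb K}}
\newcommand\MM{{\mathbb M}}
\newcommand\FF{{\mathbb F}}
\newcommand\calo{{\mathcal O}}
\newcommand\calc{{\mathcal C}}
\newcommand\caln{{\mathcal N}}
\newcommand\calp{{\mathcal P}}
\newcommand\eps{\varepsilon}
\newcommand\wC{\widetilde C}

\begin{document}

\title{Genus bounds for moving curves and Seshadri constants}
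\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutsen, Syzdek and Szemberg, and independently Bastianelli, showed that a curve moving in a two-dimensional family with an $m$-fold point has self-intersection at least $m(m-1)$ plus its gonality. We prove bounds in which the excess over $m(m-1)$ grows with the genus of the curve and with the geometric genus of the surface. As a consequence, in the absence of a fibration by Seshadri curves, the ratio of a Seshadri constant at a very general point to its upper bound tends to $1$ as the canonical volume grows. We also show that the known factor $\sqrt{7/8}$ for nonrational surfaces is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Consider a two-dimensional family $\{C_u,x_u\}_{u\in U}$ of reduced and irreducible pointed curves on a smooth complex projective surface $S$. By this we mean that $U\subset\Hilb(S)\times S$ is an irreducible surface with two-dimensional image in $\Hilb(S)$. Write $(C,x)$ for a general member, $m=\mult_xC$ for its multiplicity, $\wC$ for its normalization and $g$ for the genus of $\wC$.

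The inequality $C^2\geq m(m-1)$ is due to Ein and Lazarsfeld \cite{EL}, and Xu \cite{Xu} proved that it is strict for $m\geq2$. The best general bound known to us is
\begin{equation}\label{eq:kss}
C^2\geq m(m-1)+\gon(\wC),
\end{equation}
proved by Knutsen, Syzdek and Szemberg \cite[Theorem A]{KSS} and by Bastianelli \cite{Ba}.

The gonality can be $2$ for curves of any genus. Our first result shows that the genus itself forces $C^2$ to be large. Roughly, a family is \emph{composite} if it lifts to a cover of $S$ on which it is pulled back by a map of degree at least two; see Definition \ref{def:comp}.

\begin{thmA}
Let $\{C_u,x_u\}$ be a two-dimensional family as above.
\begin{itemize}
\item[(i)] If the family is not composite, then
$$C^2\geq m(m-1)+\tfrac12+\sqrt{g+\tfrac14}.$$
\item[(ii)] If $m\geq2$ and the points $x_u$ are dense in $S$, then, whether the family is composite or not,
$$C^2\geq m(m-1)+\min\Big\{m,\ 1+\frac{g}{3m}\Big\}.$$
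\end{itemize}
\end{thmA}

Equality in (i) occurs for $g=0$ and $g=2$, and the order of growth $\sqrt g$ is optimal. The second result involves all the holomorphic $2$-forms of $S$, whether or not they separate points.

\begin{thmB}
Assume that $m\geq2$, that the points $x_u$ are dense in $S$, and that the curves $C_u$ are linearly equivalent, which is automatic if $q(S)=0$. Put $p=\min\{m,\,p_g(S)+1\}$.
\begin{itemize}
\item[(i)] If $x$ is an ordinary $m$-fold point, then
$$C^2\geq m(m-1)+p.$$
If moreover $K_S$ generates $(2m-3)$-jets at a general point, then $C^2\geq 2m(m-1)+1$.
\item[(ii)] Whatever the singularity at $x$, if $p\geq\gon(\wC)$, then
$$C^2\geq m(m-1)+\gon(\wC)+\sqrt{p-\gon(\wC)+1}-1.$$
\end{itemize}
\end{thmB}

Some truncation in terms of $m$ is unavoidable in Theorems A(ii) and B, by Example \ref{ex:fermat}. It costs nothing in the study of Seshadri constants, where only curves with $C^2<m^2$ matter.

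Let $\eps(L;1)$ be the Seshadri constant of a big and nef line bundle $L$ at a very general point. If $S$ is not fibred by Seshadri curves, then
\begin{equation}\label{eq:kssB}
\eps(L;1)^2\geq\Big(1-\frac1{4\mu_S}\Big)L^2
\end{equation}
by \cite[Theorem B]{KSS}, which extends \cite{HK} and \cite{SS}. The integer $\mu_S$, recalled in Section \ref{sec:sesh}, is a lower bound for the gonality. It is at most $2$ for all smooth double planes, for instance. From Theorems A and B we obtain the following.

\begin{thmC}
Let $L$ be big and nef, and assume that $S$ is not fibred by Seshadri curves of $L$. Then
$$\eps(L;1)^2\geq\Big(1-\frac1{4N}\Big)L^2$$
holds with
\begin{itemize}
\item[(a)] $N=3$, if $S$ has Kodaira dimension at least $1$;
\item[(b)] $N=\frac16\sqrt{\vol(K_S)}$, if $S$ is of general type;
\item[(c)] $N=\frac13(h+2)$, if $S$ maps onto a curve of genus $h\geq1$;
\item[(d)] $N=\mu_S+1$, if $q(S)=0$ and $\mu_S\geq3$;
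\item[(e)] $N=p_g(S)+1$, if $q(S)=0$ and the Seshadri curves at a very general point have at worst an ordinary singularity there.
\end{itemize}
\end{thmC}

By (b), for each $\delta>0$ the surfaces of general type carrying such an $L$ with $\eps(L;1)^2\leq(1-\delta)L^2$ have bounded canonical volume. Some hypothesis on $S$ is needed to improve the known bounds. In Section \ref{sec:ex} we see that \eqref{eq:kss} is attained for every $m$ on rational surfaces, and that \eqref{eq:kssB} is attained with $\mu_S=2$ on a blown-up elliptic ruled surface. We also settle the case $m=3$ on $K3$ surfaces, left open in \cite[Example 4.3]{KSS}.

We have not been able to prove Theorem B(i) without the assumptions on the singularity and on linear equivalence. That would give $N=p_g(S)+1$ on every surface. We do not claim that the values of $N$ in Theorem C are optimal.

\section{Differential equations and self-intersection of moving curves}

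This section contains the proof of Theorem A. Put $e=C^2-m(m-1)$ and $\nu=2g-2-K_S\cdot C$. With $\delta(C)=p_a(C)-g\geq\binom m2$, adjunction gives
\begin{equation}\label{eq:nu}
\nu=C^2-2\delta(C)\leq e.
\end{equation}
We shrink $U$ freely. Until Lemma \ref{lem:factor} the marked points play no role, and we only use that $U\to\Hilb(S)$ is generically finite.

\begin{defn}\label{def:comp}
The family is \emph{composite} if there are surjective morphisms of smooth projective surfaces $\pi:S'\to S$ and $\rho:S'\to S_0$ with $\deg\rho\geq2$, and a family of curves $\{C_{0,u}\}_{u\in U}$ on $S_0$, such that $C'_u=\rho^*C_{0,u}$ is reduced, irreducible and mapped birationally onto $C_u$ by $\pi$.
\end{defn}

We use the classical fact that the curves $\{u: y\in C_u\}$ in $U$ solve a differential equation of second order; see \cite{Hi} for the case of rational curves. The first derivative gives the pencil behind \eqref{eq:kss}. We exploit the higher derivatives.

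Let $\calc\to U$ be the smooth family of normalizations and $f:\calc\to S$ the natural morphism. Put $\KK=\CC(U)$ and $\MM=\CC(\calc)$, so that $\MM=\KK\cdot\CC(S)$. Up to a factor there is a unique nonzero derivation $D$ of $\MM$ that kills $\CC(S)$. It does not kill $\KK$, so we may assume $D\xi=1$ for a transcendence basis $\xi,\eta$ of $\KK$. Set
$$\eta'=D\eta,\qquad \eta''=D\eta',\qquad \MM_0=\KK(\eta',\eta''),\qquad r=[\MM:\MM_0].$$
If $\eta'$ were in $\KK$, then $D$ would descend to a vector field on $U$ along which $C_u$ is constant. This is impossible. So $\eta'$ is a nonconstant function on the generic fibre $\Gamma$ of $\calc\to U$, and $r$ is finite.

\begin{prop}\label{prop:genus}
One has $\nu\geq1$. If $r=1$, then $g\leq\nu(\nu-1)$, or equivalently
$$K_S\cdot C\leq(2\nu+1)(\nu-2).$$
\end{prop}

\begin{proof}
The line bundle $\caln=\mathcal{H}om(f^*K_S,K_\calc)$ has degree $\nu$ on $\Gamma$. Sending a function $h$ to the map $\Omega\mapsto dh\wedge f^*\Omega$ defines a nonzero derivation $\partial:\calo_\calc\to\caln$ that kills $\CC(S)$. Hence $\partial=sD$ with $s=\partial\xi$. Both $s$ and $\eta's=\partial\eta$ lie in $H^0(\Gamma,\caln)$. Let $\varphi:\Gamma\to\PP^1_\KK$ be the map given by $\eta'$, and $d$ its degree. Then $\caln|_\Gamma=\varphi^*\calo(1)\otimes\calo(B)$ for an effective divisor $B$ of degree $b=\nu-d$. In particular $\nu\geq d\geq 1$.

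For $n\geq1$ let $R_n=\{h\in\MM: hs^n\in H^0(\Gamma,\caln^n)\}$. These spaces increase with $n$ and contain $1$. For sections $\sigma$ of $\caln^n$ and $\tau\neq0$ of $\caln$, the rational section $\tau^{n+1}\partial(\sigma/\tau^n)$ of $\caln^{n+2}$ is regular, since it equals $\tau\partial\sigma-n\sigma\partial\tau$ in a local trivialization. Taking $\tau=s$ and $\tau=\eta's$, we find for $h\in R_n$ that
$$Dh\in R_{n+2}\qquad\text{and}\qquad \eta'Dh-n\eta''h\in R_{n+2}.$$
Therefore $\eta''R_n\subset R_{n+2}+\eta'R_{n+2}$. By induction, the $\KK(\eta')$-span of $R_{2i+1}$ contains $1,\eta'',\dots,(\eta'')^i$.

If $r=1$, these powers are independent over $\KK(\eta')$ for $i<d$. So $\MM$ has a basis $1,h_1,\dots,h_{d-1}$ over $\KK(\eta')$ with $h_i\in R_{2i+1}$. The sections $1$ and $h_is^{2i+1}$ define an injection with torsion cokernel
$$\calo_{\PP^1}\oplus\bigoplus_{i=1}^{d-1}\calo_{\PP^1}(-2i-1)\longrightarrow\varphi_*\calo_\Gamma\big((2d-1)B\big).$$
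Comparing Euler characteristics gives $1-d(d-1)\leq(2d-1)b+1-g$, that is,
$$g\leq d(d-1)+(2d-1)b=\nu(\nu-1)-b^2.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:factor}
If $r\geq2$, the family is composite. Moreover, the data of Definition \ref{def:comp} can be chosen so that $\deg\rho=r$, the map $(\pi,\rho)$ is birational onto its image, and the self-intersection $c$ and geometric genus $g_0$ of $C_{0,u}$ satisfy
$$c\geq1,\qquad q(S_0)\leq g_0\leq c(c-1).$$
\end{lemma}

\begin{proof}
The derivation $D$ maps $\CC(\xi,\eta,\eta')$ into its algebraic extension $\MM_0$, so it preserves $\MM_0$. Let $\FF'=\ker D$, a finite extension of $\CC(S)$, and let $\FF_0=\FF'\cap\MM_0$. Applying $D$ to the minimal equation of $w\in\FF'$ over $\MM_0$ shows that its coefficients lie in $\FF_0$. So $\FF'/\FF_0$ is finite, and the primitive element theorem gives $[\FF:\FF_0]=[\MM_0\FF:\MM_0]$ for every intermediate field $\FF$. Taking $\FF=\FF'$ and $\FF=\FF_0\CC(S)$, we get
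$$[\FF':\FF_0]=r,\qquad \FF'=\FF_0\CC(S).$$
Since $[\MM:\KK\FF_0]\leq[\FF':\FF_0]$, we also get $\MM_0=\KK\FF_0$.

Let $S_0$ be a smooth projective model of $\FF_0$ and $C_{0,u}$ the image of $\wC_u$ in it. Choose the model so that $c=C_{0,u}^2\geq0$ is minimal. Then no point lies on all $C_{0,u}$, as blowing it up would lower $c$. Let $S'$ be a smooth projective model of $\FF'$ dominating $S$ and $S_0$, and $C'_u$ the image of $\wC_u$ in it. Then $C'_u\to C_u$ is birational, and $C'_u\to C_{0,u}$ has degree $[\MM:\KK\FF_0]=r=\deg\rho$. A general $C_{0,u}$ avoids the images of the curves contracted by $\rho$. Hence $\rho^*C_{0,u}=C'_u$.

The family $\{C_{0,u}\}$ is two-dimensional because it determines $\{C_u\}$. Its total space has function field $\MM_0$, with the same $D,\eta',\eta''$. So Proposition \ref{prop:genus} and \eqref{eq:nu} give $c\geq1$ and $g_0\leq c(c-1)$. As $c>0$, the index theorem shows that no nonconstant morphism from $S_0$ to an abelian variety contracts $C_{0,u}$. Thus $C_{0,u}$ generates the Albanese variety of $S_0$, and $q(S_0)\leq g_0$.
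\end{proof}

\begin{proof}[Proof of Theorem A(i)]
Lemma \ref{lem:factor} gives $r=1$, so $g\leq\nu(\nu-1)\leq e(e-1)$.
\end{proof}

\begin{rem}
On a surface of general type, the index theorem applied to $C$ and to the pull-back of the canonical class of the minimal model gives
\begin{equation}\label{eq:index}
K_S\cdot C\geq\sqrt{\vol(K_S)\,C^2}>(m-1)\sqrt{\vol(K_S)}.
\end{equation}
For a family that is not composite we have $K_S\cdot C<2e^2$, and so
$$C^2>m(m-1)+\vol(K_S)^{1/4}\sqrt{(m-1)/2}.$$
The excess thus tends to infinity with $m$, in contrast with Example \ref{ex:fermat}.
\end{rem}

For composite families we need an elementary nonvanishing statement.

\begin{lemma}\label{lem:sums}
Let $m\geq2$ and $k\geq1$. Let $z_1,\dots,z_m\in\CC$ be distinct and $c_1,\dots,c_m\in\CC$ not all zero. Then $\sum_{l\neq i}c_l(z_i-z_l)^{-j}\neq0$ for some $i$ and some $j$ with $k\leq j\leq2k+1$.
\end{lemma}

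\begin{proof}
This is clear if only one $c_l$ is nonzero. Otherwise $H=\sum c_l(z-z_l)^{-k}$ has $n\geq2$ poles. If all the sums vanish, then at each pole
$$H=c_i(z-z_i)^{-k}\big(1+O((z-z_i)^{2k+2})\big).$$
Put $\Phi=H^{-1/k}$. Then $\Phi''/\Phi$ is a rational function. It vanishes at infinity, and to order at least $2k$ at each pole of $H$. Its own poles are at most double and lie among the zeros of $H$ in $\CC$, of which there are at most $k(n-1)$. It has more zeros than poles, so $\Phi''=0$. Then $\Phi$ is affine linear and $H$ has at most one pole, a contradiction.
\end{proof}

The next statement contains Theorem A(ii).

\begin{thm}\label{thm:submax}
Assume that $m\geq2$, that the points $x_u$ are dense in $S$, and that $e<m$. Then
$$g\leq3m(e-1).$$
If $e\leq2$, then $S$ is rational or $K_S\cdot C\leq0$.
\end{thm}

\begin{proof}
For $r=1$ both claims follow from Proposition \ref{prop:genus} and \eqref{eq:nu}. Let $r\geq2$ and use the notation of Lemma \ref{lem:factor}.

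Since $C^2<m^2$, distinct members have distinct marked points. We may thus identify $U$ with an open subset of $S$, and write $C_a$ for the member marked at $a$. Put $C''_a=\pi^*C_a-C'_a$. This divisor is effective and does not contain $C'_a$. We omit the index at the general point $a=x$.

Write $\pi^{-1}(x)=\{x_1,\dots,x_n\}$. The map $\pi$ is finite \'etale over $x$, the points $\rho(x_i)$ are distinct, and $\rho$ is finite \'etale over them. A constructible subset of the irreducible surface $S'$ either contains a general fibre of $\pi$ or misses it. Hence:
\begin{itemize}
\item[$(*)$] a constructible condition on the triple $(y,C'_{\pi(y)},C''_{\pi(y)})$ holds at all of the points $y=x_i$ or at none of them.
\end{itemize}

\emph{Step 1: the curve $C'$ over $x$.} By $(*)$, $C'$ has multiplicity $m'=m/n$ at each $x_i$. Being a pull-back under $\rho$, it has the same multiplicity at $n(r-1)$ further points, none of them over $x$. So $\delta(C)\geq\binom m2+n(r-1)\binom{m'}2$, and \eqref{eq:nu} gives $1\leq e-(r-1)m(m'-1)$. Therefore $m'=1$ and $n=m$, and $C$ has $m$ smooth branches at $x$.

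By $(*)$ the local intersection numbers $(C'\cdot C'')_{x_i}\geq m-1$ are all equal. As $C'\cdot C''=C^2-rc<m^2$, they equal $m-1$. So the branches are pairwise transversal, and on $\wC$ we have
\begin{equation}\label{eq:Delta}
C''|_{\wC}=(m-1)\sum x_i+\Delta,\qquad \deg\Delta=e-rc,
\end{equation}
where $\Delta$ is effective and avoids the $x_i$. In particular $rc\leq e$.

Let $\psi:\wC\to\wC_0$ be the induced map of normalizations, of degree $r$. Its fibres through the $x_i$ are reduced and pairwise disjoint. If one of them met $\Delta$, then all of them would by $(*)$. Since $\deg\Delta<m$, none does.

\emph{Step 2: a differential operator.} Take local coordinates centred at $x$. We use them for the parameter $a$ and, through $\pi$, as coordinates $y$ near each $x_i$. For a general choice of coordinates, $C'_a$ has near $x_l$ an equation
$$G_l(y,a)=(y_2-a_2)-z_l(y_1-a_1)+\text{terms of higher order},$$
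with $z_1,\dots,z_m$ distinct. Near $x_i$ the divisor $C''_a$ has equation $\prod_{l\neq i}G_l$.

For small $a$ write $\calo(C''_a-C'')=\exp\alpha(a)$, where $\alpha$ is holomorphic with values in $H^1(\calo_{S'})$ and $\alpha(0)=0$. These line bundles lie in the image of the homomorphism $(\pi^*\pi_*-1)\rho^*:\Pic^0(S_0)\to\Pic^0(S')$. So $\alpha$ takes its values in a subspace of dimension at most $q(S_0)\leq g_0$.

Let $k_0$ be the least positive integer with $k_0(k_0+3)/2>g_0$. The partial derivatives of $\alpha$ of orders $1,\dots,k_0$ are then linearly dependent over the meromorphic functions of $a$. We obtain a differential operator $\calp$ in $a$, with holomorphic coefficients and of order $k$ with $1\leq k\leq k_0$, such that $\calp1=0$ and $\calp\alpha=0$ identically. After moving $x$ slightly, its principal symbol $\sigma$ at $a=0$ is a nonzero binary form of degree $k$. By minimality $(k_0-1)(k_0+2)\leq2g_0$, so
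$$(2k+1)^2\leq8g_0+9\leq8c(c-1)+9\leq9c^2.$$
Thus $2k+1\leq3c$, and $k<2c\leq e<m$. In particular the numbers $c_l=\sigma(-z_l,1)$ are not all zero. Choose $i$ and $j\leq3c$ as in Lemma \ref{lem:sums}, and put $\calp'=(\partial/\partial a_2)^{j-k}\circ\calp$. This operator has order $j$ and kills both $1$ and $\alpha$.

\emph{Step 3: a second function on $\wC$.} Cover $S'$ by small open sets on which $C''_a$ has equations $G(y,a)$. The functions $(\calp'\log G)|_{a=0}$ are meromorphic, with poles bounded by $jC''$. Their differences form a holomorphic cocycle of class $(\calp'\alpha)(0)=0$. So they are the principal parts of a rational function on $S'$. Let $\theta$ be its restriction to $\wC$.

Away from $x_1,\dots,x_m$ the poles of $\theta$ are bounded by $j\Delta$. At each of these $m$ points, $\log G$ is a sum of terms $\log G_l$ in which $G_l(y,0)$ has a simple zero on $\wC$, so the pole order is at most $j$. At the chosen point $x_i$, with local parameter $y_1$, the coefficient of $y_1^{-j}$ in $\theta$ is
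$$-(j-1)!\sum_{l\neq i}c_l(z_i-z_l)^{-j}\neq0.$$
So $\theta$ has a pole at $x_i$, and $\deg\theta\leq3c(m+e-rc)$ by \eqref{eq:Delta}.

By Step 1, $\psi$ is unramified at $x_i$ and $\theta$ has no other pole in that fibre. Hence $(\psi,\theta):\wC\to\wC_0\times\PP^1$ is birational onto its image. Castelnuovo's inequality \cite[Theorem 3.11.3]{St} then gives $g\leq rg_0+(r-1)(\deg\theta-1)$. Put $w=rc$. From $w\leq e<m$ we get $w(m+e-w)\leq em$ and $m+e-w\geq m$. Therefore
$$g\leq w(c-1)+3(w-c)(m+e-w)\leq e(c-1)+3em-3cm\leq3m(e-1).$$

\emph{Step 4: the case $e\leq2$.} Here $rc\leq2$, so $c=1$ and $g_0=0$. The first claim of Proposition \ref{prop:genus}, applied to $\{C_{0,u}\}$, shows that $c-2\delta(C_{0,u})\geq1$, so these curves are smooth. Hence $S_0$ is rational and they lie in one linear system of dimension $2$. The curve $C_{0,u}$ determines $C_u$. In turn $C_u$ determines $x_u$, since a second $m$-fold point would give $\nu\leq C^2-2m(m-1)<0$. So $U$ is birational to $\PP^2$, and $S$ is rational.
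\end{proof}

\section{Positivity of the canonical divisor and residues}

We turn to Theorem B. The idea is that $2L$, where $C_u\in|L|$, separates most of the intersection of two nearby members. By the residue theorem, this leaves little room for $2$-forms. We begin with the model case of a cone.

\begin{lemma}\label{lem:bez}
Let $P\in\CC[y_1,y_2]$ be homogeneous of degree $m$, with distinct linear factors of multiplicities $m_1,\dots,m_l$, and let $v\in\CC^2$ satisfy $P(v)\neq0$. Then
$$A=\CC[y_1,y_2]/\big(P(y),P(y-v)\big)$$
has dimension $m^2-\sum m_i^2$, and is spanned by the products $\partial^\beta P\cdot\partial^\gamma P$ with $|\beta|\geq1$ and $|\gamma|\geq2$.
\end{lemma}

\begin{proof}
The $i$-th line meets the translate of the $j$-th line exactly when $i\neq j$, and this contributes $m_im_j$ to the dimension.

Let $V_k$ be the span of the derivatives of $P$ of order at least $k$. It is stable under translations and dilations. Put $P_1=P$, $P_2=P(y-v)-P(y)\in V_1$, and
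$$h_{ij}(y,z)=\int_0^1(\partial_jP_i)\big((1-\tau)y+\tau z\big)\,d\tau\ \in\ V_i\otimes\CC[z_1,z_2].$$
Then $P_i(y)-P_i(z)=\sum_jh_{ij}\cdot(y_j-z_j)$. For any such expansion of the equations of a finite complete intersection algebra $A$, the Bezoutian $\det(h_{ij})\in A\otimes A$ is a nondegenerate tensor, that is, it induces an isomorphism $A^*\to A$ \cite[\S3]{ScSt}. Here it lies in the image of $V_1V_2\otimes\CC[z_1,z_2]$. So $V_1V_2\to A$ is surjective.
\end{proof}

Assume the hypotheses of Theorem B. Take local coordinates $y$ centred at $x$, trivialize $L$ near $x$, and use $a=x_u$ as the parameter. Choose equations $F_a\in H^0(L)$ of the curves, holomorphic in $a$. Then
$$F_a(y)=P(y-a)+\text{terms of order}>m\text{ in }(y,a),$$
where $P$ defines the tangent cone of $C$ at $x$. As in \cite{EL}, we differentiate with respect to the parameter. The sections $F^\beta=(-\partial_a)^\beta F_a|_{a=0}\in H^0(L)$ satisfy
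\begin{equation}\label{eq:scale}
t^{|\beta|-m}F^\beta(ty)\longrightarrow\partial^\beta P(y)\qquad(t\to0).
\end{equation}
Fix a general $v\in\CC^2$ and put $\dot F=\frac{d}{dt}F_{tv}|_{t=0}$. Its leading form at $x$ is $-\partial_vP\neq0$.

\begin{thm}\label{thm:res}
Let $m_1,\dots,m_l$ be the multiplicities of the tangent lines of $C$ at $x$. Let $r_K$ be the rank of the map $H^0(K_S)\to K_S\otimes\calo_{S,x}/(F_0,\dot F)$. Then
$$C^2\geq m^2-\sum m_i^2+1+r_K,\qquad\text{and}\qquad r_K\geq\min\{m-1,\,p_g(S)\}.$$
\end{thm}

\begin{proof}
For small $t$, the schemes $\Lambda_t=\{F_0=(F_{tv}-F_0)/t=0\}$ form a finite flat family of length $C^2$, with $\Lambda_0=\{F_0=\dot F=0\}$. So the restriction of $H^0(K_S)$ to $\Lambda_t$ has rank at least $r_K$.

Let $t\neq0$. By local duality, the pairing
$$H^0(K_S|_{\Lambda_t})\times H^0(2L|_{\Lambda_t})\to\CC,\qquad(\Omega,G)\mapsto\sum_{z\in\Lambda_t}\operatorname{Res}_z\frac{G\,\Omega}{F_0\,F_{tv}},$$
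is perfect. By the residue theorem it vanishes on pairs of global sections; see \cite[Ch.~5, \S1]{GH} for both facts. Put $n=m^2-\sum m_i^2$. The first inequality follows once we show that the restriction of $H^0(2L)$ to $\Lambda_t$ has rank at least $n+1$ for small $t\neq0$.

The functions $t^{-m}F_0(ty)$ and $t^{-m}F_{tv}(ty)$ extend holomorphically to $t=0$, with values $P(y)$ and $P(y-v)$. On a large ball they define a finite flat family $Y_t$ of length $n$, and for $t\neq0$ the map $y\mapsto ty$ embeds $Y_t$ in $\Lambda_t$. By Lemma \ref{lem:bez} and \eqref{eq:scale}, there are products $G_i=F^{\beta_i}F^{\gamma_i}$, $1\leq i\leq n$, of weights $w_i=|\beta_i|+|\gamma_i|\geq3$, such that the functions $t^{w_i-2m}G_i(ty)$ tend to a basis of $\calo_{Y_0}$.

We add one more point. The map $U\to|L|$ is an immersion at a general point, so the first derivatives of $F_a$ span a pencil on $C$. As $v$ is general, $\dot F$ vanishes at a smooth point $z_0\neq x$ of $C$ at which some $F^\beta$ with $|\beta|=1$ does not vanish. Put $G_0=(F^\beta)^2$ and $w_0=2$. There are points $z_t\in\Lambda_t$ tending to $z_0$.

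Form the square matrix of the sections $t^{w_i-2m}G_i$, $0\leq i\leq n$, on $Y_t\sqcup\{z_t\}$, using a holomorphic frame of $\calo_{Y_t}$. Multiply the entries belonging to $z_t$ by $t^{2m-2}$. They become $t^{w_i-2}G_i(z_t)$, which tends to $0$ for $i\geq1$ and to $G_0(z_0)\neq0$ for $i=0$. So the matrix has an invertible block triangular limit, as required.

For the second inequality, note that $(F_0,\dot F)\subset\mathfrak m_x^{m-1}$. If no nonzero $2$-form vanishes to order at least $m-1$ at $x$, then $r_K=p_g(S)$. Suppose that one does. Since $x$ is general, a form of order $k\geq1$ at $x$ deforms to forms of order $k$ at nearby points, and a suitable first derivative of this family has order $k-1$ at $x$. So all the orders $0,\dots,m-2$ occur, and $r_K\geq m-1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $x$ is ordinary, then $\sum m_i^2=m$, and the first bound of (i) follows. In this case $P$ and $\partial_vP$ are coprime, so the ideal $(F_0,\dot F)$ has colength $m(m-1)$ and contains $\mathfrak m_x^{2m-2}$. If $K_S$ generates $(2m-3)$-jets at $x$, then $r_K=m(m-1)$, which gives the second bound.

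For (ii) put $k=\sum(m_i-1)$ and $w=e-\gon(\wC)$. Blow up $x$. At the $i$-th tangent direction, the strict transforms of $F_0=0$ and $\dot F=0$ share a subscheme of the exceptional curve of length $m_i-1$. So the two curves meet at $x$ with multiplicity at least $m(m-1)+k$. The moving part of the pencil above contributes at least $\gon(\wC)$ further points. Hence $k\leq w$. Theorem \ref{thm:res} now gives
$$p\leq e+\sum m_i(m_i-1)\leq e+w(w+1)=\gon(\wC)-1+(w+1)^2.\qedhere$$
\end{proof}

\section{Examples}\label{sec:ex}

We shall use the following observation twice. If $0<C^2<m^2$ and $L=\calo_S(C)$, then every irreducible curve $C_1\neq C$ satisfies $L\cdot C_1\geq m\mult_xC_1$. So $C$ is the only Seshadri curve at $x$, and $\eps(L;x)^2/L^2=C^2/m^2$.

\begin{example}[Rational surfaces]\label{ex:fermat}
The curves in this example are known as unexpected curves of Fermat arrangements \cite{CHMN}, \cite{Sz}. We check that they are extremal for every $m\geq2$. For $m=1$ one can take the lines of the plane.

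For a line $\ell=(\ell_0:\ell_1:\ell_2)$ in $\PP^2$ put $\ell^*=(\ell_0^m:\ell_1^m:\ell_2^m)$. Only finitely many lines satisfy $\ell=\ell^*$. As $\ell$ runs through the lines through a general point $x$, the point $\ell\cap\ell^*$ traces out, birationally, a curve $C_x$ of degree $m+1$. It equals $x$ when $\sum x_i\ell_i=\sum x_i\ell_i^m=0$. These equations have $m$ distinct solutions, because a multiple solution would satisfy $\ell=\ell^*$. By the genus formula, $x$ is an ordinary $m$-fold point and the only singularity of $C_x$.

Let $Z$ consist of the three coordinate points and the points $(1:-\zeta:0)$, $(0:1:-\zeta)$, $(-\zeta:0:1)$ with $\zeta^{m-1}=1$. If $\ell$ contains one of these $3m$ points, so does $\ell^*$. Hence $Z\subset C_x$, and on the blow-up of $Z$ we get
$$C^2=(m+1)^2-3m=m(m-1)+1.$$
This is equality in \eqref{eq:kss}, in both parts of Theorem A, and in the first bound of Theorem B(i). For $m=3$ we obtain $\eps(L;1)^2=\frac79L^2$. Perturbing $L$ into the ample cone shows that the constant $\frac79$ of \cite{SS} cannot be increased.

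Now pull the family back to a double cover with a general, sufficiently ample branch curve. We get a composite family with $C^2=2m(m-1)+2$ for which $g$ and $p_g$ are arbitrarily large. So Theorem A(i) fails for composite families, and Theorems A(ii) and B need a truncation. Moreover, the second bound of Theorem B(i) is within $1$ of the optimum for every $m$.
\end{example}

\begin{example}[Elliptic ruled surfaces]\label{ex:ell}
Let $E$ be an elliptic curve and $0\neq b\in E$. The complement $G$ of the zero section in the line bundle $\calo_E([b]-[0])$ is a commutative algebraic group, an extension of $E$ by $\CC^*$. Write $\bar x\in E$ for the image of $x\in G$. Let $\vartheta:E\dashrightarrow G$ be a rational section with divisor $[b]-[0]$. Compactify $G$ to a ruled surface with fibre $F$ by adding sections $\Sigma_0$ and $\Sigma_\infty$, both of self-intersection $0$.

For general $x\in G$, let $C_x$ be the image of $E$ under
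$$\gamma_x(z)=x\cdot\vartheta(z-\bar x)\cdot\vartheta(-z)^{-1}.$$
This point lies over $2z$, and
$$\gamma_x^*\Sigma_0=[\bar x+b]+[0],\qquad\gamma_x^*\Sigma_\infty=[\bar x]+[-b].$$
The two points of $\gamma_x^*\Sigma_0$ have different images, so $\gamma_x$ is birational onto $C_x$. Thus $C_x\equiv4\Sigma_0+2F$, $C_x^2=16$ and $p_a(C_x)=7$. The four solutions of $2z=\bar x$ all map to $x$. So $x$ is an ordinary quadruple point and the only singularity.

The points $\gamma_x(0)\in\Sigma_0$ and $\gamma_x(-b)\in\Sigma_\infty$ do not depend on $x$. On the blow-up $S$ of these two points,
$$C^2=14=4\cdot3+2.$$
For $L=\calo_S(C)$ we get $\eps(L;1)=\frac72=\sqrt{\frac78L^2}$, and $S$ is not fibred by Seshadri curves. As $\mu_S=2$, this is equality in \eqref{eq:kssB}.
\end{example}

\begin{example}[$K3$ surfaces]
Let $a_0,\dots,a_5$ be distinct numbers and $Q(t)=\prod(t-a_i)$. Let $S\subset\PP^5$ be the Kummer surface $\sum y_i^2=\sum a_iy_i^2=\sum a_i^2y_i^2=0$, of degree $8$. Dye found that its second osculating spaces have dimension at most $4$; see \cite{Me}. Indeed, the functions $y_i=\sqrt{(a_i-u)(a_i-v)/Q'(a_i)}$ parametrize $S$ locally, and they all satisfy $2(u-v)y_{uv}+y_u-y_v=0$. So at a very general $x$ some hyperplane section $H$ has multiplicity at least $3$.

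The components of $H$ through $x$ are not rational. They are not plane curves either, since $S$ is cut out by quadrics. So they have degree at least $4$, and are smooth if the degree is $4$. It follows that a single component $C$ passes through $x$, and $\mult_xC\geq3$. Then $C^2\geq8$ by \eqref{eq:kss}, and the index theorem forces $C=H$. So the value $8$ for $m=3$ in \cite[Example 4.3]{KSS} is optimal. The triple point is ordinary by \cite[Theorem 2.1]{KSS}, and $8=m(m-1)+p_g(S)+1$ is equality in Theorem B(i).
\end{example}

\begin{example}[Surfaces in $\PP^3$]
As in \cite[Example 4.4]{KSS}, take the tangent plane sections of a smooth surface of degree $n\geq3$. Then $m=2$, $e=n-2$ and $g=\frac12e(e+1)-1$. The members through a general point $y$ are parametrized by the polar curve of $y$. This curve is irreducible and determines $y$, which forces first $\pi$ and then $\rho$ in Definition \ref{def:comp} to be birational. So the family is not composite.

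Theorem A(i) is an equality for $n=3,4$. For large $n$ we have $e\sim\sqrt{2g}$, so its last term is optimal up to a factor $\sqrt2$. For $n=5$ the second bound of Theorem B(i) is an equality.
\end{example}

\section{Applications to Seshadri constants}\label{sec:sesh}

For a big and nef line bundle $L$, the Seshadri constant $\eps(L;x)$ is the infimum of $L\cdot C/\mult_xC$ over the irreducible curves through $x$. A curve attaining it is a \emph{Seshadri curve}. One has $\eps(L;x)\leq\sqrt{L^2}$, and a Seshadri curve exists whenever the inequality is strict; see \cite[\S5]{KSS}.

A line bundle is \emph{birationally $k$-very ample} if its sections separate all subschemes of length $k+1$ in some dense open set. The integer $\mu_S$ is the largest $d$ such that $K_S$ is birationally $(d-2)$-very ample or $S$ rationally dominates a smooth curve of gonality $d$. By \cite[Lemma 3.2]{KSS}, every two-dimensional family has $\gon(\wC)\geq\mu_S$.

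\begin{proof}[Proof of Theorem C]
The reduction to a bound on $e$ follows \cite{KSS}. We may assume $\eps(L;1)<\sqrt{L^2}$. The Hilbert scheme has countably many components, so there is an irreducible family of pointed curves $(C,x)$, with marked points dense in $S$ and general multiplicity $m$, such that $L\cdot C=m\,\eps(L;1)$. The index theorem gives
$$\frac{C^2}{m^2}\leq\frac{\eps(L;1)^2}{L^2}<1.$$
If $m=1$, then $C^2=0$ and these curves are the fibres of a fibration, which is excluded. So $m\geq2$. Since $C^2<m^2$, the marked point determines the curve, and each curve has finitely many singular points. The family is therefore two-dimensional, and $1\leq e<m$. We have
$$\frac{C^2}{m^2}=1-\frac1m+\frac e{m^2}\geq1-\frac1{4e},$$
so it remains to show that $e\geq N$.

(a) The curve $C$ is big and nef, and some pluricanonical system has a nonzero moving part. Hence $K_S\cdot C>0$, and Theorem \ref{thm:submax} gives $e\geq3$.

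(b) By \eqref{eq:index} and Theorem \ref{thm:submax},
$$(m-1)\sqrt{\vol(K_S)}<K_S\cdot C<2g\leq6m(e-1)\leq6e(m-1).$$

(c) As $C^2>0$, the curve $C$ dominates the base. The degree is at least $m$, as one sees on the fibre through $x$. The Hurwitz formula and Theorem \ref{thm:submax} give $m(h-1)<g\leq3m(e-1)$.

(d) Here $K_S$ is birationally $(\mu_S-2)$-very ample, and in particular $p_g(S)\geq2$. So some nonzero $2$-form vanishes along a curve meeting the relevant open set. Any $\mu_S-1$ points of this curve in that set impose independent conditions on $H^0(K_S)$, whence $p_g(S)\geq\mu_S$. By \eqref{eq:kss} we have $e\geq\gon(\wC)\geq\mu_S$. If $e=\mu_S$, then $p\geq e+1=\gon(\wC)+1$, and Theorem B(ii) gives $e>\gon(\wC)$, a contradiction.

(e) Theorem B(i) gives $e\geq\min\{m,p_g(S)+1\}$. Since $e<m$, this means $e\geq p_g(S)+1$.
\end{proof}

\end{document}
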